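# Sharp strong hypercontractivity for radial measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graczyk, Kemp, Loeb and Żak proved that dilations are hypercontractive on log-subharmonic functions, at Janson's optimal time, for the Gaussian measure and for symmetric Bernoulli and uniform measures on the line. We prove this in every dimension for every radial measure satisfying a one-variable log-concavity condition. As a consequence, we settle the remaining cases of Janson's problem for weighted Bergman spaces. A version with a parameter gives the sharp dimension-free constant for the class of radial log-concave measures, and the exact contraction range for the weights $e^{-|x|^\alpha}$.

## 1. Introduction

A function $f\ge0$ on a domain in $\mathbb R^n$ is *log-subharmonic* (LSH) if $\log f$ is subharmonic. The modulus of a nonzero holomorphic function is an example. Write $f_r(x)=f(rx)$ for $0<r\le 1$. A probability measure $\mu$ satisfies **SHC($c$)** if, for all LSH functions $f$,
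$$
\|f_r\|_{L^q(\mu)}\le \|f\|_{L^p(\mu)}
\qquad\text{whenever } 0<p\le q<\infty,\quad r\le (p/q)^{c/2}. \tag{1}
$$
The value $c=1$ corresponds to Janson's time $\frac12\log\frac qp$. The associated *strong logarithmic Sobolev inequality* is
$$
\operatorname{Ent}_\mu(f):=\int f\log\frac{f}{\int f\,d\mu}\,d\mu\le \frac c2\int x\cdot\nabla f\,d\mu . \tag{2}
$$
We call $\mu$ *radial* if it is $O(n)$-invariant.

### Previous results

Extending Janson's theorem for holomorphic functions [12], Graczyk, Kemp, Loeb and Żak [6] proved SHC(1) for the standard Gaussian measure on $\mathbb R^n$, and for symmetric Bernoulli and uniform measures on $\mathbb R$. They also proved a convolution theorem, and SHC(2) for every symmetric measure on $\mathbb R$. Their Gaussian argument, with Beckner's theorem on the Poisson semigroup [4] in place of Nelson's theorem, gives SHC(1) for spheres and their marginals.

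The sequel [7] proves the equivalence of (1) and (2) under regularity assumptions, but does not decide which measures satisfy them. Gross [9, 10] derived strong hypercontractivity on manifolds from a logarithmic Sobolev inequality for a suitable Dirichlet form.

For holomorphic functions on the disc, Janson's problem asks whether (1) holds with $c=1$ for the Bergman weights $(1-|z|^2)^{\alpha-2}$, $\alpha>1$. The Hardy space limit $\alpha=1$ is due to Weissler [18], and $\alpha=3/2$ to Janson [12]. The best results I know of are the following.

* Bayart, Brevig, Haimi, Ortega-Cerdà and Perfekt [3] proved it when $2\alpha$ is an integer.
* Melentijević [14] proved it for all $\alpha>1$ when $q\ge2$ or the function has no zeros. For general functions and $q<2$ he obtained the smaller radius $r^2=\max\{p/2,\ p(\alpha-1)/(q\alpha-p)\}$.
* For general radial weights on the disc, Baranov, Kayumov, Khammatova and Khasyanov [2] proved the case $p=2$, $q\in2\mathbb N$, under a moment condition. They also gave a monotone weight for which the inequality fails.

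### New results

Let $\mu$ be a radial probability measure on $\mathbb R^n$ with $\mu(\{0\})=0$. Our hypothesis is
$$
h(t):=\int \big(|x|^{2/c}-t\big)_+\,|x|^{2-n}\,d\mu(x)
\quad\text{is finite and log-concave on }(0,\infty). \tag{H$_c$}
$$
Log-concave functions are allowed to vanish.

**Theorem 1.** *Let $n\ge2$ and $c\ge1$, or let $n=c=1$. Suppose that $\mu$ satisfies* (H$_c$). *Let $\Omega$ be $\mathbb R^n$ or a centred open ball, with $\mu(\Omega)=1$.*

*(a) Inequality (1) holds for every LSH function on $\Omega$.*

*(b) Inequality (2) holds for every LSH function $f\in C^1(\Omega)$ with $f,\ x\cdot\nabla f\in L^1(\mu)$.*

*(c) If $r>\sqrt{p/q}$, then $\|f_r\|_q\le\|f\|_p$ fails for some LSH function. Thus for $c=1$ the range in (a) is exact, for every such $\mu$ and all $p,q$.*

All weights below are normalized to have mass one.

**Corollary 2.** *In every dimension,* SHC(1) *holds for:*

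*(i) every density $e^{-V(|x|^2)}$ with $V:(0,\infty)\to(-\infty,\infty]$ convex;*

*(ii) the densities $(1-|x|^2)^\gamma$ on the unit ball, for all $\gamma>-1$, and the uniform measure on the sphere.*

This contains the Gaussian, Bernoulli and uniform theorems of [6]. It also covers spherical shells and double-well densities, which are not log-concave.

**Corollary 3 (Janson's problem).** *Let $d\ge1$, $\gamma>-1$ and $0<p\le q<\infty$. For the weight $(1-|z|^2)^\gamma$ on the unit ball of $\mathbb C^d$, the inequality $\|F_r\|_q\le\|F\|_p$ holds for all holomorphic $F$ if and only if $r\le\sqrt{p/q}$.*

For $n\ge2$ no constant $c$ works for all radial measures, since (1) with $f=|x|$ restricts the growth of moments. For log-concave measures, however, the one-dimensional constant $2$ of [6] persists.

**Corollary 4.** *(i) Every radial log-concave density on $\mathbb R^n$, $n\ge2$, satisfies* SHC(2). *The constant $2$ is optimal for this class in every such dimension.*

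*(ii) Let $\mu$ have density proportional to $e^{-|x|^\alpha}$, where $\alpha>0$ if $n\ge2$ and $\alpha\ge1$ if $n=1$. For $0<p\le q<\infty$, the inequality $\|f_r\|_q\le\|f\|_p$ holds for all LSH $f$ if and only if*
$$r\le (p/q)^{1/\min(\alpha,2)}.$$
*On $\mathbb C^d$ the same range is exact for entire functions.*

Condition (H$_1$) is sufficient but not necessary. For example, the uniform measure on $\{\pm\frac12,\pm\frac32\}$ violates it and satisfies SHC(1) by [6].

### Method

We prove a weighted logarithmic Sobolev inequality on the cone of nonnegative subharmonic functions. There are two main steps. First, a minimizer of the deficit *within the cone* solves the *unconstrained* Euler–Lagrange equation. Second, an integral identity shows that subharmonic solutions of that equation are constant.

The use of minimizers follows Rothaus [16]. The identity is in the tradition of the Bakry–Émery calculus [1] and of Obata-type identities on the ball; see [11]. The curvature computation for $c>1$ parallels that of Dolbeault, Esteban and Loss [5]. The choice of Dirichlet form and the passage from (2) to (1) follow Gross [8, 9].

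## 2. Model measures and a rigidity identity

Throughout, $n$ and $c$ are as in Theorem 1, and
$$\beta=1/c,\qquad \delta=1-\beta\in[0,1),\qquad a(x)=|x|^{2\delta}.$$
Thus either $n\ge2$ or $\delta=0$. Let $\omega$ be the area of the unit sphere, and let $\sigma_s$ be the uniform probability measure on $\{|x|=s\}$. For $n=1$, surface measure means counting measure.

Let $B=\{|x|<R\}$. A *model measure* is a probability measure
$$d\mu=\rho(|x|)\,dx+m\,dS|_{\partial B},\qquad 0\le\rho\in C_c^\infty((0,R)),\quad m>0 .$$
Define
$$
W(s)=mR+\int_s^R u\rho(u)\,du=\frac1\omega\int_{|x|\ge s}|x|^{2-n}d\mu,
\qquad U(s)=\int_s^R u^{2\beta-1}W(u)\,du .
$$
We regard $\rho,W,U$ as radial functions on $\overline B$. Then $W$ is smooth and positive, $U$ is bounded and nonnegative, and
$$\nabla W=-\rho x,\qquad a\nabla U=-Wx,\qquad U|_{\partial B}=0 .$$
We call $\mu$ *admissible* if
$$a\rho U\le W^2. \tag{3}$$

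Put $\mathcal E(u,\varphi)=\int_B W\nabla u\cdot\nabla\varphi\,dx$ and $\mathcal E(u)=\mathcal E(u,u)$. For $u\in C^2(\overline B)$, integration by parts gives
$$
\mathcal E(u,\varphi)=\int \varphi\,x\cdot\nabla u\,d\mu-\int_B W\varphi\,\Delta u\,dx. \tag{4}
$$
Hence the equation $\mathcal E(u,\varphi)=\int F\varphi\,d\mu$, for all $\varphi\in H^1(B)$, is the weak form of
$$
W\Delta u=\rho\,(x\cdot\nabla u-F)\ \text{ in }B,\qquad x\cdot\nabla u-F=0\ \text{ on }\partial B. \tag{5}
$$

**Lemma 5 (Rigidity).** *Let $\mu$ be admissible and $0<\kappa<\beta$. Suppose that $g\in C^\infty(\overline B)$ is positive and subharmonic, and solves (5) with $F=\kappa g\log g$. Then $g$ is constant.*

*Proof.* **Step 1: a sign.** Let $w=x\cdot\nabla g-\kappa g\log g$, so that $W\Delta g=\rho w$ and $w|_{\partial B}=0$. On the open set $O=\{w<0\}$ we have $0\le W\Delta g=\rho w\le0$. So $g$ is harmonic in $O$, and there
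$$\Delta w=-\kappa|\nabla g|^2/g\le0.$$
Since $w=0$ on $\partial O$, the minimum principle shows that $O$ is empty.

Set $\psi=\log g$, $P=|\nabla\psi|^2$ and $v=w/g$. Then
$$
v=x\cdot\nabla\psi-\kappa\psi\ge0,\qquad v|_{\partial B}=0,\qquad \Delta\psi+P=\frac{\rho v}{W}. \tag{6}
$$

**Step 2: a pointwise inequality.** We claim that, for $x\neq0$,
$$D:=\Delta(aP)-2\nabla\psi\cdot\nabla(a\Delta\psi)\ge0 .$$
Let $S=\nabla^2\psi$ and $\xi=\delta x/|x|^2$. We have $\nabla a=2a\xi$ and $\Delta a=2\delta(2\delta+n-2)a/|x|^2$. Bochner's formula $\Delta P=2|S|^2+2\nabla\psi\cdot\nabla\Delta\psi$ gives
$$
\frac D{2a}=|S|^2+4\,\xi\cdot S\nabla\psi-2(\xi\cdot\nabla\psi)\operatorname{tr}S+\delta(2\delta+n-2)\frac P{|x|^2}.
$$
The matrix $T=\xi\otimes\nabla\psi+\nabla\psi\otimes\xi-(\xi\cdot\nabla\psi)I$ has squared Hilbert–Schmidt norm $2|\xi|^2P+(n-2)(\xi\cdot\nabla\psi)^2$. Completing the square,
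$$
\frac D{2a}=|S+T|^2+(n-2)\Big(\frac{\delta P}{|x|^2}-(\xi\cdot\nabla\psi)^2\Big).
$$
The last bracket is at least $\delta(1-\delta)P/|x|^2\ge0$, and it vanishes when $\delta=0$. This proves the claim.

**Step 3: the identity.** Consider the vector field
$$Z=g^2\nabla(aP)-a(\Delta\psi+P)\nabla(g^2).$$
Using $\nabla(g^2)=2g^2\nabla\psi$ and (6), we get
$$
\operatorname{div}Z=g^2D-\frac{a\rho}{W}\,v\,\Delta(g^2). \tag{7}
$$
Multiply by $U$ and integrate by parts:
$$
\int_B U\operatorname{div}Z\,dx=\int_B\frac Wa\,x\cdot Z\,dx. \tag{8}
$$
There is no contribution from $\partial B$, where $U=0$. If $\delta=0$, everything is smooth at the origin. If $\delta>0$, then $n\ge2$, the function $\operatorname{div}Z=O(|x|^{2\delta-2})$ is integrable, and the flux of $UZ$ through $\{|x|=\varepsilon\}$ is $O(\varepsilon^{n-2+2\delta})\to0$.

By the definition of $v$,
$$x\cdot\nabla P=2\nabla\psi\cdot\nabla(x\cdot\nabla\psi)-2P=2\nabla\psi\cdot\nabla v+2(\kappa-1)P .$$
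Together with $x\cdot\nabla a=2\delta a$ and (6), this gives
$$
\frac Wa\,x\cdot Z=W\nabla(g^2)\cdot\nabla v-\rho v\,x\cdot\nabla(g^2)-2(\beta-\kappa)W|\nabla g|^2 .
$$
Apply (4) with $u=g^2$ and $\varphi=v$. Since $v|_{\partial B}=0$, the first two terms on the right integrate to $-\int_B Wv\Delta(g^2)\,dx$. Substituting this and (7) into (8), we obtain
$$
2(\beta-\kappa)\,\mathcal E(g)+\int_B Ug^2D\,dx+\int_B\frac{W^2-a\rho U}{W}\;v\,\Delta(g^2)\,dx=0. \tag{9}
$$
Now $\Delta(g^2)=2g\Delta g+2|\nabla g|^2\ge0$. By (3) and Steps 1 and 2, all three terms of (9) are nonnegative. Hence $\mathcal E(g)=0$. ∎

## 3. A logarithmic Sobolev inequality on the subharmonic cone

Fix a model measure $\mu$. Functions in $H^1(B)$ are evaluated on $\partial B$ by their traces. Since $m>0$, for each $\lambda>0$ the scalar product
$$\langle u,\varphi\rangle_\lambda=\mathcal E(u,\varphi)+\lambda\int u\varphi\,d\mu$$
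defines an equivalent norm $\|\cdot\|_\lambda$ on $H^1(B)$. By the Sobolev and trace theorems, we can fix $\chi>1$ such that the map $H^1(B)\to L^{2\chi}(\mu)$ is compact. Let
$$\mathcal K=\{u\in H^1(B):\ u\ge0,\ \Delta u\ge0\text{ in distributions}\}.$$
This is a closed convex cone, so it is weakly closed. Dilation followed by mollification shows that $\mathcal K\cap C^\infty(\overline B)$ is dense in $\mathcal K$.

**Proposition 6.** *If $\mu$ is admissible, then $\operatorname{Ent}_\mu(g^2)\le 2c\,\mathcal E(g)$ for all $g\in\mathcal K$.*

We use standard linear regularity for $H^1$ solutions of the Neumann problem $\operatorname{div}(W\nabla u)=F_1$ in $B$, $W\partial_{\mathbf n}u=F_2$ on $\partial B$; see [13, 15].

* If $F_1,F_2$ belong to $L^k$ for all finite $k$, then $u$ is Hölder continuous on $\overline B$.
* If $F_1,F_2$ are of class $C^{j,\tau}$, with $j\ge0$ and $0<\tau<1$, then $u\in C^{j+1,\tau}(\overline B)\cap C^2(B)$.

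Likewise, solutions of linear Robin problems with smooth coefficients and data are smooth on $\overline B$.

For $F\in L^2(\mu)$, define $G_\lambda F\in H^1(B)$ by $\langle G_\lambda F,\varphi\rangle_\lambda=\int F\varphi\,d\mu$ for all $\varphi\in H^1(B)$. Then
$$\|G_\lambda F\|_\lambda\le\lambda^{-1/2}\|F\|_{L^2(\mu)}. \tag{10}$$

**Lemma 7.** *If $\lambda\ge n$, then $G_\lambda\mathcal K\subset\mathcal K$.*

*Proof.* By density and (10), it suffices to treat $F\in\mathcal K\cap C^\infty(\overline B)$. Then $u=G_\lambda F$ is smooth. Testing its equation with the negative part $u_-$ shows that $u\ge0$.

Put $z=x\cdot\nabla u+\lambda u-F$ and $\eta=\rho/W\ge0$. By (5), $\Delta u=\eta z$ and $z|_{\partial B}=0$. Since $\Delta(x\cdot\nabla u)=x\cdot\nabla\Delta u+2\Delta u$, we have
$$\Delta z=\operatorname{div}(\eta z\,x)+(\lambda+2-n)\eta z-\Delta F .$$
As in the proof of Kato's inequality, test with $\varphi_\varepsilon=\min(z_-/\varepsilon,1)\in H_0^1(B)$. Because $\Delta F\ge0$,
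$$
(\lambda+2-n)\int_B\eta z_-\varphi_\varepsilon\,dx
\le\frac1\varepsilon\int_{\{-\varepsilon<z<0\}}\big(\eta z\,x\cdot\nabla z-|\nabla z|^2\big)dx
\le\frac\varepsilon4\int_B\eta^2|x|^2dx .
$$
Letting $\varepsilon\downarrow0$ gives $\eta z_-=0$. Hence $\Delta u=\eta z\ge0$. ∎

**Lemma 8.** *Let $\kappa>0$. Suppose that $0\le g\in H^1(B)$ is not identically zero and satisfies*
$$\mathcal E(g,\varphi)=\kappa\int\varphi\,g\log g\,d\mu\qquad\text{for all }\varphi\in H^1(B). \tag{11}$$
*Then $g$ is smooth and strictly positive on $\overline B$.*

*Proof.* Suppose that $g\in L^k(\mu)$ and $2\le2\theta<k$. Let $g_N=\min(g,N)$. Testing (11) with $g\,g_N^{2\theta-2}$ gives
$$\mathcal E(g\,g_N^{\theta-1})\le\theta\kappa\int g^{2\theta}\log_+g\,d\mu<\infty .$$
Letting $N\to\infty$, we get $g\in L^{2\theta\chi}(\mu)$. Starting from $k=2\chi$ and iterating, we find that $g$, and hence $g\log g$, lies in $L^k(\mu)$ for all finite $k$. So $g$ is Hölder continuous, and then so is $g\log g$. Thus $g\in C^1(\overline B)\cap C^2(B)$, and (5) holds classically with $F=\kappa g\log g$.

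For positivity we use Hopf's barrier; compare [17]. The operator $\mathcal L=\Delta-(\rho/W)\,x\cdot\nabla$ satisfies $\mathcal Lg\le Cg|\log g|$. Suppose that $g$ has a zero in $\overline B$. We choose an open ball $B(y,s)\subset B$ on which $g>0$, with a zero $x_0$ of $g$ on its boundary. If $g$ has interior zeros, we can take $x_0\in B$, and then $\nabla g(x_0)=0$. Otherwise the ball is tangent to $\partial B$ at $x_0$, and the boundary condition gives $x_0\cdot\nabla g(x_0)=0$. In both cases
$$(x_0-y)\cdot\nabla g(x_0)=0. \tag{12}$$

On the annulus $A=\{s/2<|x-y|<s\}$, put
$$E(x)=\varepsilon e^{-k|x-y|^2},\qquad \varepsilon=\min\Big(e^{-1},\ \min_{|x-y|=s/2}g\Big).$$
There $\mathcal LE\ge(k^2s^2-C'k)E$ and $|\log E|\le|\log\varepsilon|+ks^2$. So $\mathcal LE>CE|\log E|$ on $A$ for large $k$.

The function $g-E+\varepsilon e^{-ks^2}$ is nonnegative on $\partial A$. At a negative interior minimum we would have both $\mathcal Lg\ge\mathcal LE$ and $g<E\le e^{-1}$. The latter implies $\mathcal Lg\le CE|\log E|<\mathcal LE$, a contradiction. Thus $g\ge E-\varepsilon e^{-ks^2}$ on $\overline A$, with equality at $x_0$. This contradicts (12).

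Hence $g>0$ on $\overline B$. Smoothness now follows by iterating linear regularity. ∎

*Proof of Proposition 6.* Fix $0<\kappa<\beta$, and let $J(u)=2\mathcal E(u)-\kappa\operatorname{Ent}_\mu(u^2)$. It suffices to show that $J\ge0$ on $\mathcal K$ and then let $\kappa\uparrow\beta$. Suppose instead that
$$J_0:=\inf\{J(u):u\in\mathcal K,\ \|u\|_{L^2(\mu)}=1\}<0 .$$

**Step 1: a minimizer.** When $\|u\|_{L^2(\mu)}=1$, Jensen's inequality gives
$$\operatorname{Ent}_\mu(u^2)\le\frac1{\chi-1}\log\int u^{2\chi}d\mu\le C+C\log(1+\mathcal E(u)).$$
So $J_0$ is finite, and minimizing sequences are bounded in $H^1(B)$. The entropy term is continuous on $L^{2\chi}(\mu)$. By compactness and lower semicontinuity of $\mathcal E$, the infimum is attained at some $g\in\mathcal K$. This function is not constant, since $J_0<0$.

The functional $J(u)-J_0\int u^2d\mu$ is homogeneous of degree two, is nonnegative on $\mathcal K$, and vanishes on positive multiples of $g$. Rescale $g$ so that $\kappa\log\int g^2d\mu=J_0$. The derivative of the functional at $g$ is then $4\ell$, where
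$$\ell(\varphi)=\mathcal E(g,\varphi)-\kappa\int\varphi\,g\log g\,d\mu .$$
Consequently
$$\ell(g)=0,\qquad \ell(\varphi)\ge0\quad\text{for all }\varphi\in\mathcal K. \tag{13}$$

**Step 2: removing the constraint.** For $\lambda\ge n$, let $\Phi(t)=\lambda t+\kappa t\log t$ on $[0,\infty)$. Its positive part $\Phi_+$ is convex and nondecreasing. Its negative part satisfies $0\le\Phi_-\le\kappa e^{-\lambda/\kappa}$.

Let $\Phi_j$ equal $\Phi_+$ on $[0,j]$ and continue along the tangent line beyond $j$. It is nonnegative, Lipschitz, convex and nondecreasing, so $\Phi_j(g)\in\mathcal K$. Also $\Phi_j(g)\to\Phi_+(g)$ in $L^2(\mu)$, because $g\in L^{2\chi}(\mu)$. Lemma 7 and (10) therefore give $G_\lambda\Phi_+(g)\in\mathcal K$.

Set $\zeta=g-G_\lambda\Phi(g)$. Then $\ell(\varphi)=\langle \zeta,\varphi\rangle_\lambda$ for all $\varphi\in H^1(B)$. By (13) and (10),
$$
\|\zeta\|_\lambda^2=\ell(g)-\ell\big(G_\lambda\Phi_+(g)\big)+\ell\big(G_\lambda\Phi_-(g)\big)
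\le\|\zeta\|_\lambda\;\kappa\lambda^{-1/2}e^{-\lambda/\kappa}.
$$
Thus, for each fixed $\varphi$,
$$|\ell(\varphi)|\le\kappa e^{-\lambda/\kappa}\Big(\lambda^{-1}\mathcal E(\varphi)+\int\varphi^2d\mu\Big)^{1/2}.$$
The left side does not depend on $\lambda$. Letting $\lambda\to\infty$ gives $\ell=0$, which is (11).

By Lemma 8, the subharmonic function $g$ is smooth and positive on $\overline B$. By Lemma 5 it is constant, a contradiction. ∎

## 4. Proof of Theorem 1

### Step 1: admissible model measures

Let $\mu$ be admissible, and consider LSH functions defined on a neighbourhood of $\overline B$. If $F$ is smooth, positive and LSH, then $\sqrt F\in\mathcal K$ and $|\nabla F|^2/F\le\Delta F$. Proposition 6 and (4) with $\varphi=1$ give
$$
\operatorname{Ent}_\mu(F)\le\frac c2\int_B W\frac{|\nabla F|^2}F\,dx\le\frac c2\int_BW\Delta F\,dx=\frac c2\int x\cdot\nabla F\,d\mu .
$$
Now let $f$ be smooth, positive and LSH. Put $q(r)=pr^{-2/c}$ and $F=f_r^{\,q(r)}$. Differentiating,
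$$
r\frac d{dr}\log\|f_r\|_{q(r)}=\frac{\int x\cdot\nabla F\,d\mu-\frac2c\operatorname{Ent}_\mu(F)}{q(r)\int F\,d\mu}\ge0 .
$$
Hence $\|f_r\|_q\le\|f_r\|_{q(r)}\le\|f\|_p$ whenever $q\le q(r)$. This is (1).

For a general LSH function $f$, radial mollifications of $\log f$ are smooth and subharmonic, and they decrease pointwise to $\log f$. So (1) follows by dominated convergence.

If $f$ is also $C^1$, then $\log(f+\varepsilon)$ is subharmonic, and its mollifications converge in $C^1(\overline B)$. This gives (2) for $f+\varepsilon$, and then for $f$.

### Step 2: truncated measures

Now let $\mu$ satisfy (H$_c$). Let $\nu$ be the image of $|x|^{2-n}d\mu$ under $x\mapsto|x|^{2/c}$. Then
$$
h(t)=\int(u-t)_+\,d\nu(u),\qquad \mu=\int\sigma_{t^{c/2}}\;t^{c(n-2)/2}\,d\nu(t). \tag{14}
$$
Let $t_*=\sup\operatorname{supp}\nu\in(0,\infty]$. On $(0,t_*)$ the function $h$ is positive, strictly decreasing and convex, and $h''=\nu$ in distributions.

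Convexity permits only upward jumps of $h'$, and log-concavity permits only downward jumps. So $h$ is $C^1$ on $(0,t_*)$. Since $h'/h$ is nonincreasing, we have $d\nu\le(h'^2/h)\,dt$ there. Thus $h'$ is locally Lipschitz, and
$$\theta:=hh''/h'^2\in[0,1]\quad\text{a.e.}$$
The positive function $L=-h/h'$ satisfies $L'=\theta-1$. Fix $b\in(0,t_*)$. On $(0,b]$ we have
$$
L(t)=L(b)+\int_t^b(1-\theta),\qquad h(t)=h(b)\exp\int_t^b\frac1L,\qquad h''=\frac{\theta h}{L^2}. \tag{15}
$$

Choose $\theta_j\in C_c^\infty((0,b))$ with $0\le\theta_j\le1$ and $\theta_j\to\theta$ a.e. Define $L_j$ and $h_j$ by the first two formulas of (15), using $\theta_j$ and keeping the values $L(b)$ and $h(b)$. Then
$$h_j'=-h_j/L_j,\qquad h_j'(b)=h'(b),\qquad h_j''=\theta_jh_j/L_j^2 .$$
Since $L_j\ge L(b)>0$, we have $h_j''\to h''$ boundedly a.e. on $(0,b)$.

Let $\mu_j$ be the measure obtained from (14) by replacing $\nu$ with $h_j''\mathbf 1_{(0,b)}\,dt$ plus an atom of mass $|h'(b)|>0$ at $b$. Up to normalization, $\mu_j$ is a model measure on the ball of radius $R=b^{c/2}$. With $t=|x|^{2\beta}$, its weights satisfy
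$$
\omega W=-h_j'(t),\qquad 2\beta\omega\,U=h_j(t)-h(b),\qquad \omega\,a\rho=2\beta\,h_j''(t).
$$
Therefore
$$\omega^2a\rho U\le h_jh_j''=\theta_j\,(h_j')^2\le\omega^2W^2 .$$
Condition (3) is unaffected by normalization, so the normalized $\mu_j$ is admissible.

Since $c(n-2)/2\ge-1/2$, dominated convergence shows that $\mu_j$ converges in total variation to
$$
\mu_R=\mu|_{\{|x|<R\}}+m_R\,\sigma_R,\qquad m_R=\int_{|x|\ge R}(R/|x|)^{n-2}\,d\mu .
$$
The closed ball of radius $R$ lies in $\Omega$, and all integrands in (1) and (2) are bounded on it. By Step 1, both inequalities hold for the normalized $\mu_R$, for every $0<R<R_*:=t_*^{c/2}$.

### Step 3: removing the truncation

We claim that, for every subharmonic $F\ge0$ on $\Omega$,
$$\int F\,d\mu_R\longrightarrow\int F\,d\mu\in[0,\infty]\qquad\text{as }R\uparrow R_*. \tag{16}$$
The spherical mean $M(s)=\int F\,d\sigma_s$ is continuous and nondecreasing for $s>0$.

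Suppose first that $\mu$ charges the sphere $\{|x|=R_*\}$. Then this sphere lies in $\Omega$, and $m_R$ tends to its mass. So (16) follows from the continuity of $M$.

Otherwise $\int_{|x|<R}F\,d\mu\uparrow\int F\,d\mu$, and it remains to show that $m_RM(R)\to0$ when $F\in L^1(\mu)$. For $n\ge2$,
$$m_RM(R)\le\int_{|x|\ge R}F\,d\mu\to0 .$$
For $n=1$, convexity gives $M(R)\le F(0)+(R/s)M(s)$ for $s\ge R$. The first moment of $\mu$ is finite because $h$ is finite. Hence
$$m_RM(R)\le\int_{|x|\ge R}\Big(F+\frac{|x|}RF(0)\Big)d\mu\to0 .$$
This proves (16). Applying it to $1$, $f^p$ and $f_r^q$ proves part (a).

For part (b), let $M$ now denote the spherical mean of $f$. By subharmonicity, $Q(s)=s^{n-1}M'(s)$ is nonnegative and nondecreasing. Therefore
$$
\int x\cdot\nabla f\,d\mu_R=\int Q(\min(|x|,R))\,|x|^{2-n}d\mu\le\int Q(|x|)\,|x|^{2-n}d\mu=\int x\cdot\nabla f\,d\mu .
$$
Also
$$\liminf_{R\uparrow R_*}\int f\log f\,d\mu_R\ge\int f\log f\,d\mu .$$
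If $\mu$ charges the outer sphere, this follows from the continuity of $f$. Otherwise it follows from $f\log f\ge-1/e$, monotone convergence and $m_R\to0$. Together with (16) for $1$ and $f$, these two inequalities prove (b).

### Step 4: optimality

The function $h$ is log-concave and tends to zero, so it decays exponentially. So does $\nu([t,\infty))\le h(t-1)$. Hence $\mu$ has moments of all orders, and it has all exponential moments when $c=1$.

For $n=1$, take $f(x)=e^{\varepsilon x}$. Then
$$\|f_r\|_q=1+\tfrac12qr^2\varepsilon^2\int x^2d\mu+O(\varepsilon^4).$$
For $n\ge2$, take $f(x)=|1+\varepsilon(x_1+ix_2)|$. The mean of $|1+ze^{i\vartheta}|^q$ over $\vartheta$ equals $1+q^2|z|^2/4+O(|z|^4+|z|^{q+4})$, uniformly in $z\in\mathbb C$. Hence
$$\|f_r\|_q=1+\tfrac14qr^2\varepsilon^2\int(x_1^2+x_2^2)\,d\mu+O(\varepsilon^4).$$
In both cases, $\|f_r\|_q\le\|f\|_p$ for all small $\varepsilon$ forces $qr^2\le p$. This proves (c). ∎

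## 5. Proofs of the corollaries

If $d\mu=\rho(|x|)\,dx$, the measure $\nu$ in (14) has density proportional to
$$k(t)=t^{c-1}\rho(t^{c/2}).$$
Suppose that $k$ is log-concave. Then it decays exponentially, because $\mu$ is finite. By Prékopa's theorem, tail integrals of log-concave functions are log-concave. Since $h$ is a multiple of the second tail integral of $k$, we conclude that **log-concavity of $k$ implies (H$_c$).**

*Proof of Corollary 2.* Take $c=1$. In (i), $k=e^{-V}$ is log-concave. In (ii), $h$ is a multiple of $(1-t)_+^{\gamma+2}$ for the ball, and equals $(1-t)_+$ for the unit sphere. Both functions are log-concave. ∎

*Proof of Corollary 3.* By the preceding proof, the weight satisfies (H$_1$). Apply Theorem 1(a) to $|F|$, with $\Omega$ the open unit ball. Necessity follows from the function $F(z)=1+\varepsilon z_1$ used in Step 4. ∎

*Proof of Corollary 4.* For (i), take $c=2$. Then $k(t)=t\rho(t)$ is log-concave. Optimality follows from (ii) with $\alpha=1$.

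For (ii), the case $\alpha\ge2$ follows from Corollary 2(i) and Step 4. Let $\alpha<2$ and put $c=2/\alpha$.

*Sufficiency.* If $n\ge2$, then $k(t)=t^{c-1}e^{-t}$ is log-concave, and Theorem 1 applies. If $n=1$, then $\mu$ is the first marginal of the radial measure on $\mathbb R^3$ with density proportional to $|x|^{\alpha-2}e^{-|x|^\alpha}$. For that measure $k(t)=e^{-t}$. Apply Theorem 1 on $\mathbb R^3$ to functions of $x_1$ alone.

*Necessity.* If $n\ge2$, take $f=|x_1+ix_2|^N$, which on $\mathbb C^d$ is the modulus of $z_1^N$. Polar coordinates and Stirling's formula give
$$\|f\|_p^{1/N}\sim\Big(\frac{Np}{e\alpha}\Big)^{1/\alpha}\qquad(N\to\infty).$$
Since $f_r=r^Nf$, contraction forces $rq^{1/\alpha}\le p^{1/\alpha}$.

If $n=1$, take $f=e^{\lambda x}$ with $\lambda>0$. For $\alpha>1$, Laplace's method gives $\log\int e^{\lambda x}d\mu\sim C_\alpha\lambda^{\alpha/(\alpha-1)}$ as $\lambda\to\infty$, with $C_\alpha>0$. This again forces $r\le(p/q)^{1/\alpha}$. For $\alpha=1$ and $r>p/q$, the choice $\lambda=1/(qr)$ gives $f\in L^p(\mu)$ and $f_r\notin L^q(\mu)$. ∎
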